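\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bi}{\mathbf i}
\newcommand{\wh}{\widehat}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Bulk universality for generalized Wigner matrices\\ without Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

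\begin{abstract}
Let $H$ be an $N\times N$ real symmetric or complex Hermitian random matrix with independent centered entries, whose variances are of order $1/N$ and add up to one in every row. We give a short, self-contained proof of the theorem of Erd\H os, Yau and Yin that the energy averaged correlation functions of $H$ in the bulk are asymptotically those of the GOE or GUE. The analysis of Dyson Brownian motion is replaced by the Pr\'ekopa--Leindler inequality and a translation of the Gaussian measure. The only a priori input is a local semicircle law inside the spectrum, which we prove in a simple form.
\end{abstract}

\section{Introduction}

The Wigner--Dyson--Mehta conjecture states that the local eigenvalue statistics of a large random matrix with independent entries depend only on its symmetry class. Johansson \cite{J} proved it for Hermitian matrices with a Gaussian component of order one, by means of an explicit formula. The Gaussian component was removed in \cite{EPRSY,TV}. A method that also covers real symmetric matrices, the local relaxation flow, was introduced in \cite{ESY,ESYY}. Erd\H os, Yau and Yin \cite{EYY} then proved bulk universality for \emph{generalized Wigner matrices}, whose entries may have different variances. This is the theorem we reprove here.

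The proof in \cite{EYY} has three steps: a local semicircle law, universality for matrices with a small Gaussian component, and a comparison argument that removes this component. In \cite{EYY}, and in the streamlined account \cite{EY}, the second step is an analysis of the entropy and the Dirichlet form along Dyson Brownian motion. It requires the location of all eigenvalues, including the extreme ones. In \cite{EYY} this information comes from a logarithmic Sobolev inequality and the moment method; in \cite{EY} it comes from the rigidity theorem of \cite{EYY3}. The homogenization theory of \cite{BEYY,LSY} gives universality at a fixed energy, by a finer study of the same dynamics.

Bourgade and Huang \cite{BH} recently found a route that avoids the dynamics. They show that the loop equations characterize the limiting point process, by classifying the solutions of a deformed Calogero--Moser--Sutherland system. Granting this theorem, fixed energy universality for Wigner matrices follows quickly. For non-constant variances, a form of quantum unique ergodicity is needed in addition; see \cite{GHW}.

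In this paper we keep the three steps, but we replace the second one by an elementary argument. Let $W$ be a GOE or GUE matrix and consider $A+\sqrt t\,W$, where $A$ may be taken diagonal. We make three observations.
\begin{itemize}
\item[(i)] For the Gaussian ensemble, an energy averaged local statistic deviates from its median only with probability about $e^{-N}$. This follows from the log-concavity of the eigenvalue density.
\item[(ii)] Replacing $A$ by $A'$ translates a Gaussian measure. This cannot turn such a rare event into a likely one as long as $\tr(A-A')^2\ll t$.
\item[(iii)] Changing the entries of $A$ that lie away from the energies under observation changes the statistic by at most about $t\tr|A-A'|$.
\end{itemize}
We use (ii) to move the bulk entries of $A$ to those of a Gaussian ensemble, and (iii) to move the others. For $t$ somewhat larger than $1/N$, (ii) needs only a second moment bound on the eigenvalues in the bulk, and (iii) needs only the global semicircle law with some polynomial rate.

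This also shortens the other two steps. We need no bound on the extreme eigenvalues, no stability analysis at the edge, and no high moment fluctuation averaging. Since $t$ is small, no distributions with prescribed moments have to be constructed. Beyond linear algebra and the eigenvalue density of $W$, we quote only the three classical facts in Appendix \ref{sec:app}. The method does use the average over the energy, as does the theorem of \cite{EYY}; it does not recover the fixed energy results mentioned above.

Several ingredients are borrowed. The idea that convexity of the log-gas Hamiltonian governs averaged gap statistics is from \cite{ESY}. The derivation of concentration from the Pr\'ekopa--Leindler inequality goes back to \cite{Ma,BL}, and Johnston \cite{Jo} applied it to individual gaps of $\beta$-ensembles. Closest in spirit is the work of Assiotis \cite{As}. He identifies stationary Gibbs states of the log-gas through a static, subextensive entropy bound and a transport inequality, and he remarks that exponential concentration could serve in place of the latter. Observation (ii) is the Cameron--Martin formula, and (iii) is an estimate of Davis--Kahan type \cite{DK}. To our knowledge, their combination into a proof of universality is new. The first and third steps are shortened versions of known arguments. We use the vector self-consistent equation and the resolvent comparison of \cite{EYY}, the second moment case of fluctuation averaging \cite{EYY2,EKYY}, a monotonicity argument from \cite{BKY}, and the variance preserving Gaussian perturbation of \cite{BY}. All of them are proved below in the form we need.

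\section{Main results}

Let $H=(h_{ij})_{i,j=1}^N$ be real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). Suppose that the entries $h_{ij}$, $i\le j$, are independent and centered, and put $\sigma_{ij}^2=\E|h_{ij}|^2$. We call $H$ a \emph{generalized Wigner matrix} if, for some positive constants $c_0<1$, $C_0$ and $C_p$, independent of $N,i,j$,
\be\label{ass}
\sigma_{ij}^2\ge\frac{c_0}N,\qquad \Big|\sum_j\sigma_{ij}^2-1\Big|\le\frac{C_0}N,\qquad
\E|h_{ij}|^p\le C_pN^{-p/2}\quad(p\ge1),
\ee
and if, in the case $\beta=2$, also $\E h_{ij}^2=0$ for $i\ne j$.

Throughout, $W$ denotes the GOE or GUE matrix of the same symmetry type, with density proportional to $\exp(-\frac{\beta N}4\tr W^2)$. It is a generalized Wigner matrix in this sense. We write $\lambda_1\le\dots\le\lambda_N$ for the eigenvalues of $H$ and $\varrho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ for the semicircle density. The $k$-point correlation function $p^{(k)}_H$ is the $k$-th marginal of the symmetrized law of the eigenvalues. It is understood as a measure if it has no density.

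\begin{theorem}[Bulk universality]\label{main}
Let $H$ be a generalized Wigner matrix, let $|E|<2$ and $0<b<2-|E|$. Then for every $k\ge1$ and every continuous, compactly supported $O:\R^k\to\R$,
\begin{multline}\label{univ}
\lim_{N\to\infty}\frac1{2b}\int_{E-b}^{E+b}\rd E'\int_{\R^k}\rd\alpha\;\frac{O(\alpha)}{\varrho_{sc}(E)^k}\\
\times\Big(p^{(k)}_H-p^{(k)}_W\Big)\Big(E'+\frac{\alpha_1}{N\varrho_{sc}(E)},\dots,E'+\frac{\alpha_k}{N\varrho_{sc}(E)}\Big)=0 .
\end{multline}
\end{theorem}

\emph{Remark.} This contains the main result of \cite{EYY}, Theorem 2.2 there, for both symmetry classes. Indeed, comparable variances and subexponential decay imply \eqref{ass}, and i.i.d.\ real and imaginary parts give $\E h_{ij}^2=0$. We need neither the limit $b\to0$ nor the condition on the third and fourth moments imposed in \cite{EYY} (that condition was first removed in \cite{EYY2}). The local law for band matrices in \cite{EYY} is a separate result, which we do not discuss.

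\medskip

For $z=E+i\eta$ let $G(z)=(H-z)^{-1}$ and $m_N(z)=\frac1N\tr G(z)$. Let $m_{sc}$ be the Stieltjes transform of $\varrho_{sc}$. For $\eta>0$ it satisfies $m_{sc}^{-1}=-z-m_{sc}$ and $|m_{sc}|\le\min(1,\eta^{-1})$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-q})$ for every $q$, uniformly in the parameters involved. We write $\|\cdot\|_2$ for the norm of $L^2(\P)$.

\begin{theorem}[Local semicircle law]\label{ls}
Let $H$ be a generalized Wigner matrix. Fix $0<\delta\le1/12$ and put $\varphi=N^\delta$. Uniformly in $|E|\le2-\varphi^{-2}$ and $\varphi^8/N\le\eta\le N$,
\be\label{lsres}
\max_{i,j}|G_{ij}(z)|\le2\quad\text{w.o.p.},\qquad\qquad
\|m_N(z)-m_{sc}(z)\|_2\le\frac{C\varphi^5}{N\eta}.
\ee
\end{theorem}

Theorem \ref{ls} is proved in Section \ref{sec:ls}, and in Section \ref{sec:loc} we use it to locate the eigenvalues. In Section \ref{sec:univ} we reduce Theorem \ref{main} to two statements. The first, universality for Gaussian divisible matrices, is the core of the paper and is proved in Section \ref{sec:gd}. The second is a comparison theorem, proved in Section \ref{sec:comp}.

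\medskip
\emph{Convention.} The constants $C,c>0$ may depend on the constants in \eqref{ass} and on fixed parameters and test functions, and $N$ is always large. The random variables we estimate have all their moments bounded by powers of $N$. By H\"older's inequality, the complement of an event of overwhelming probability then contributes $O(N^{-q})$ to their moments, and we omit such terms.

\section{Proof of the local semicircle law}\label{sec:ls}

\emph{Proof of Theorem \ref{ls}.} Let $|E|\le 2-\varphi^{-2}$ and $\eta\ge\varphi^8/N$. Write $m=m_{sc}(z)$, $B=(\sigma_{ij}^2)$ and
\[
v_i=G_{ii}-m,\qquad\Lambda=\max_i|v_i|,\qquad\Psi=(N\eta)^{-1/2}+N^{-1/2}\le2\varphi^{-4}.
\]
The average of a vector over its index is denoted by $[\,\cdot\,]$, so that $[v]=m_N-m$. We have
\be\label{stab}
|1-m^2|\ge c\varphi^{-1}.
\ee
For $\eta\le2$ this follows from $|1-m^2|=|m||z^2-4|^{1/2}$ and $|m|\ge1/4$. For $\eta\ge2$ it follows from $|m|\le1/2$.

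\medskip
\emph{Step 1. The self-consistent equation.} Let $T$ be a set of one or two indices. Let $H^{(T)}$ be the matrix $H$ with the rows and columns in $T$ removed, and let $G^{(T)}$ be its resolvent, extended by zero. We recall the identities
\[
G^{(i)}_{kk}=G_{kk}-\frac{G_{ki}G_{ik}}{G_{ii}},\qquad
\sum_k|G_{ik}|^2=\sum_k|G_{ki}|^2=\frac{\im G_{ii}}\eta .
\]
Applying them once or twice, we get
\be\label{minor}
\sum_k|G_{kk}-G^{(T)}_{kk}|\le2/\eta .
\ee
By Schur's formula, the inverse of the block $(G_{ij})_{i,j\in T}$ has the entries
\[
K^T_{ij}=h_{ij}-z\delta_{ij}-\sum_{k,l\notin T}h_{ik}G^{(T)}_{kl}h_{lj}.
\]
Let $\E_T$ be the conditional expectation given $H^{(T)}$, and put $Z^T_{ij}=K^T_{ij}-\E_TK^T_{ij}$. Since $\E_TK^T_{ij}=-\delta_{ij}(z+\sum_k\sigma_{ik}^2G^{(T)}_{kk})$, we obtain from \eqref{minor} and \eqref{ass} that
\be\label{K}
K^T_{ij}=\delta_{ij}\big(m^{-1}-(Bv)_i+O(\Psi^2)\big)+Z^T_{ij}.
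\ee

Now apply Lemma \ref{quad} conditionally on $H^{(T)}$; for $i\ne j$, apply it to the concatenation of the two columns. By Markov's inequality, w.o.p.\ for all $T$ and all $i,j\in T$,
\be\label{lde}
|Z^T_{ij}|\le\varphi^{1/2}\Big(N^{-1/2}+N^{-1}\big(\eta^{-1}\im\tr G^{(T)}\big)^{1/2}\Big).
\ee
Suppose that \eqref{lde} holds and that $\Lambda\le1$. Then $\im\tr G^{(T)}\le4N$ by \eqref{minor}, and so $|Z^T_{ij}|\le\varphi\Psi$. Take $T=\{i\}$, so that $K^T_{ii}=1/G_{ii}$, and write $Z_i=Z^{\{i\}}_{ii}$. Multiplying \eqref{K} by $mG_{ii}$ gives $v_i=m(m+v_i)\big((Bv)_i-Z_i+O(\Psi^2)\big)$. This yields the first of the following equations, and the second is its average over $i$:
\begin{align}
v_i-m^2(Bv)_i&=-m^2Z_i+O\big(|m|(\Lambda^2+\varphi^2\Psi^2)\big),\label{vec}\\
(1-m^2)[v]&=-m^2[Z]+O\big(|m|(\Lambda^2+\varphi^2\Psi^2)\big).\label{av}
\end{align}

\medskip
\emph{Step 2. Stability.} Write $(Bv)_i=c_0[v]+\sum_j(\sigma_{ij}^2-c_0/N)v_j$. The coefficients in the last sum are nonnegative, so
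\[
|(Bv)_i|\le c_0|[v]|+(1-c_0/2)\Lambda .
\]
Thus \eqref{vec} gives $\Lambda\le C(|[v]|+\varphi\Psi+\Lambda^2)$. Bounding $[v]$ by \eqref{av} and \eqref{stab}, we find $\Lambda\le C\varphi(\varphi\Psi+\Lambda^2)$. Therefore, whenever \eqref{lde} holds,
\be\label{dich}
\Lambda\le\varphi^{-3/2}\quad\Longrightarrow\quad\Lambda\le C\varphi^2\Psi\le C\varphi^{-2}.
\ee
By a union bound, \eqref{lde} holds w.o.p.\ at all the points $z+ilN^{-3}$, $0\le l\le N^4$. At the highest point $\Lambda\le2/N$, and between neighboring points $\Lambda$ changes by at most $2\eta^{-2}N^{-3}\le2/N$. Descending with \eqref{dich}, we conclude that $\Lambda(z)\le C\varphi^2\Psi$ w.o.p.

For $T=\{i,j\}$, equation \eqref{K} now shows that the $2\times2$ matrix $K=K^T$ equals $m^{-1}$ times the identity, up to an error $O(\varphi^{-2})$. Since $|m|\le1$, the first claim in \eqref{lsres} follows. We also see that w.o.p.
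\be\label{K2}
|K_{ii}|,|K_{jj}|\ge1/2,\qquad|K_{ij}|,|K_{ji}|\le\varphi\Psi .
\ee

\medskip
\emph{Step 3. The average of $Z_i$.} Let $\eta\le N$. The operators $Q_i=1-\E_{\{i\}}$ are commuting orthogonal projections in $L^2(\P)$, and $Z_i=Q_iG_{ii}^{-1}$. For $i\ne j$ we have $G_{ii}^{-1}=K_{ii}-K_{ij}K_{ji}/K_{jj}$. The entry $K_{ii}$ is a function of $H^{(j)}$, so $Q_jK_{ii}=0$. Hence \eqref{K2} gives $\|Q_jG_{ii}^{-1}\|_2\le C\varphi^2\Psi^2$, and
\[
\big|\E Z_i\overline{Z_j}\big|=\big|\big\langle Q_iQ_jG_{ii}^{-1},\,Q_iQ_jG_{jj}^{-1}\big\rangle\big|\le C\varphi^4\Psi^4 .
\]
Together with $\|Z_i\|_2\le C\varphi\Psi$ and $1/N\le\Psi^2$, this shows that $\|[Z]\|_2\le C\varphi^2\Psi^2$. Inserting this into \eqref{av} and using \eqref{stab}, we get $\|[v]\|_2\le C\varphi^5|m|\Psi^2\le C\varphi^5/(N\eta)$.
\qed

Next we extend the entrywise bound to small $\eta$. Let $\Gamma(z)=\max_{i,j}|G_{ij}(z)|$.

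\begin{corollary}\label{small}
Let $\eta_0=\varphi^8/N$. The following holds w.o.p., simultaneously for all $|E|\le2-\varphi^{-2}$ and $0<|\eta|\le\eta_0$:
\be\label{smallres}
\Gamma(E+i\eta)\le4\eta_0/|\eta|,\qquad\#\{j:|\lambda_j-E|\le\eta_0\}\le8\varphi^8 .
\ee
On the same event, the first bound holds for every self-adjoint matrix obtained from $H$ by changing one pair of entries $h_{ij},h_{ji}$ by at most $N^{-1/4}$.
\end{corollary}

\emph{Proof.} By \eqref{lsres} and a union bound over a grid of spacing $N^{-3}$, w.o.p.\ we have $\Gamma(E+i\eta_0)\le3$ for all such $E$. This implies the second bound, because the number of these eigenvalues is at most $2N\eta_0\im m_N(E+i\eta_0)$. For a modified matrix, the resolvent identity gives $\Gamma\le3+6N^{-1/4}\Gamma$ at $E+i\eta_0$, so $\Gamma\le4$ there. Finally, for any self-adjoint matrix and $\eta>0$,
\[
|\partial_\eta G_{ij}|\le\sum_k|G_{ik}||G_{kj}|\le\Gamma/\eta .
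\]
Hence $\eta\,\Gamma(E+i\eta)$ is nondecreasing in $\eta$. For negative $\eta$ use $\Gamma(\bar z)=\Gamma(z)$.
\qed

\section{Location of the eigenvalues}\label{sec:loc}

\begin{theorem}\label{loc}
Let $x_1\le\dots\le x_N$ and $y_1\le\dots\le y_N$ be the eigenvalues of two generalized Wigner matrices. Let $I\subset(-2,2)$ be a fixed compact interval, and let $\Pi x$ denote the point of $I$ nearest to $x$. Then, for every $\e>0$,
\be\label{locres}
\E\sum_j(\Pi x_j-\Pi y_j)^2\le CN^{-1+\e},\qquad\qquad\E\sum_j|x_j-y_j|\le CN^{7/8}.
\ee
\end{theorem}

\emph{Proof.} Let $n(E)=\frac1N\#\{j:x_j\le E\}$ and $n_{sc}(E)=\int_{-\infty}^E\varrho_{sc}$. For real $u$,
\begin{align*}
\int_{N^{-2}}^N\frac{u\,\rd\eta}{u^2+\eta^2}&=\arctan(N^2u)-\arctan\frac uN\\
&=\frac\pi2\,{\rm sgn}\,u+O\Big({\bf 1}\big(|u|\le N^{-1}\big)+\frac{1+|u|}N\Big).
\end{align*}
Put $u=x-E$ and integrate against $\rd(n-n_{sc})(x)$. For $|E|\le2$ this gives
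\begin{multline*}
|n(E)-n_{sc}(E)|\le\int_{N^{-2}}^N|m_N-m_{sc}|(E+i\eta)\,\rd\eta\\
+\frac CN\Big(1+\#\big\{j:|x_j-E|\le N^{-1}\big\}+\frac1N\sum_j|x_j|\Big).
\end{multline*}
We use \eqref{lsres} for $\eta\ge\eta_0$, and \eqref{smallres} for $\eta\le\eta_0$ and for the counting term. Since also $\E\sum_jx_j^2=\sum_{i,j}\sigma_{ij}^2\le CN$, we obtain
\be\label{count}
\|n(E)-n_{sc}(E)\|_2\le\varphi^9/N\qquad\text{for }|E|\le2-\varphi^{-2}.
\ee

For $0<s<1$ let $x(s)=x_{\lceil Ns\rceil}$ and $\gamma(s)=n_{sc}^{-1}(s)$. By the triangle inequality, it suffices to compare $x(s)$, and likewise $y(s)$, with $\gamma(s)$.

Suppose that $E$ lies strictly between $\Pi x(s)$ and $\Pi\gamma(s)$. Then $E\in I$, and $s$ lies between $n(E)$ and $n_{sc}(E)$. As $\varrho_{sc}\ge c$ on $I$, we also have
\[
c\,|E-\Pi\gamma(s)|\le|n_{sc}(E)-s|\le|n(E)-n_{sc}(E)| .
\]
Write $(\Pi x(s)-\Pi\gamma(s))^2$ as the integral of $2|E-\Pi\gamma(s)|$ over these $E$, and integrate over $s$. By Fubini's theorem,
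\[
\int_0^1\big(\Pi x(s)-\Pi\gamma(s)\big)^2\rd s\le C\int_I|n(E)-n_{sc}(E)|^2\,\rd E .
\]
The first claim now follows from \eqref{count} with $\delta$ small.

For the second claim we use $\int_0^1|x(s)-\gamma(s)|\rd s=\int_\R|n-n_{sc}|$. Take $\delta=1/12$ and $E_0=2-N^{-1/6}$. By \eqref{count}, the interval $[-E_0,E_0]$ contributes at most $4N^{-1/4}$ to the expectation of the last integral. By \eqref{count} at $\pm E_0$, the expected fraction of eigenvalues outside this interval is at most $CN^{-1/4}$. The Schwarz inequality then gives
\[
\E\int_{|E|>E_0}|n-n_{sc}|\le N^{-1/6}+\frac1N\,\E\sum_j|x_j|\,{\bf 1}(|x_j|>E_0)\le CN^{-1/8}.
\]
\qed

\section{Proof of the universality of local statistics}\label{sec:univ}

Fix real functions $g\in C_c^\infty((-2,2))$ and $f_1,\dots,f_k\in C_c^\infty(\R)$. For $x\in\R^N$ define
\be\label{Phi}
\Phi(x)=\int g(E)\prod_{a=1}^k\Big(\sum_{i=1}^Nf_a\big(N(x_i-E)\big)\Big)\rd E .
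\ee
A function on $\R^N$, applied to a matrix, is evaluated at its ordered eigenvalues. From now on
\[
t=N^{-9/10}.
\]
The following two theorems are proved in Sections \ref{sec:gd} and \ref{sec:comp}.

\begin{theorem}[Gaussian divisible matrices]\label{gd}
Let $H'$ be a generalized Wigner matrix independent of $W$. Then
\[
\big|\E\,\Phi\big(\sqrt{1-t}\,H'+\sqrt t\,W\big)-\E\,\Phi(W)\big|\le CN^{-1/200}.
\]
\end{theorem}

\begin{theorem}[Comparison]\label{comp}
Let $H$ and $X$ be generalized Wigner matrices of the same symmetry type and with the same variances. Suppose that for all $i,j$,
\be\label{match}
\big|\E\,h_{ij}^p\,\overline{h_{ij}}^{\,q}-\E\,X_{ij}^p\,\overline{X_{ij}}^{\,q}\big|\le CN^{-12/5},\qquad p+q\in\{3,4\}.
\ee
Then $|\E\,\Phi(H)-\E\,\Phi(X)|\le CN^{-1/3}$.
\end{theorem}

\emph{Proof of Theorem \ref{main}. Step 1. Smooth observables.} Take $W$ independent of $H$, and define
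\[
h'_{ij}=\bigg(\frac{1-t\,\E|W_{ij}|^2/\sigma_{ij}^2}{1-t}\bigg)^{1/2}h_{ij},\qquad X=\sqrt{1-t}\,H'+\sqrt t\,W .
\]
Both $H'$ and $X$ are generalized Wigner matrices, and $X$ has the same variances as $H$. Moreover, $X_{ij}=(1+O(t))h_{ij}+\sqrt t\,W_{ij}$. When we expand a moment of $X_{ij}$, the terms linear in $W_{ij}$ or its conjugate have mean zero. Hence the left side of \eqref{match} is $O(tN^{-3/2})=O(N^{-12/5})$. The two theorems give
\be\label{smooth}
\E\,\Phi(H)-\E\,\Phi(W)\to0 .
\ee

\emph{Step 2. General observables.} Define a positive measure $\nu_H$ on $(-2,2)\times\R^k$ by
\[
\nu_H(F)=\E\int\sum_{i_1,\dots,i_k\ \rm distinct}F\big(E',N(\lambda_{i_1}-E'),\dots,N(\lambda_{i_k}-E')\big)\,\rd E' .
\]
By inclusion--exclusion, $\nu_H(g\otimes f_1\otimes\dots\otimes f_k)$ is a fixed linear combination of expectations of observables of the form \eqref{Phi}, in which products of the $f_a$ serve as test functions. So \eqref{smooth} shows that $\nu_H(F)-\nu_W(F)\to0$ for all smooth, compactly supported product functions $F$.

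By Lemma \ref{gauss}, $\nu_W$ is bounded on compact sets, uniformly in $N$. Taking nonnegative product functions, we see that the same is true of $\nu_H$. By uniform approximation, the convergence extends to all continuous $F$ of compact support.

Let $\chi_b$ be the indicator function of $[E-b,E+b]$ and let $\tilde O(\alpha)=O(\varrho_{sc}(E)\alpha)$. Given $\e>0$, choose continuous $g,g_1$, supported in a fixed compact subset of $(-2,2)$, with $|\chi_b-g|\le g_1$ and $\int g_1\le\e$. Lemma \ref{gauss} gives $\nu_W(g_1\otimes|\tilde O|)\le C\e$, and therefore $\nu_H(g_1\otimes|\tilde O|)\le C\e+o(1)$. Letting $N\to\infty$ and then $\e\to0$, we obtain $(\nu_H-\nu_W)(\chi_b\otimes\tilde O)\to0$. Up to the bounded factor $N^k(N-k)!/(2b\,N!)$, this is the expression in \eqref{univ}.
\qed

\section{Proof of Theorem \ref{gd}}\label{sec:gd}

Choose $\kappa>0$ and $R$ so that $\supp g\subset[-2+5\kappa,2-5\kappa]$ and $\supp f_a\subset[-R,R]$ for all $a$. Expanding the product in \eqref{Phi}, we write $\Phi=\sum_\bi\Phi_\bi$, where $\bi=(i_1,\dots,i_k)$ and
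\begin{align}
\Phi_\bi(x)&=\int g(E)\prod_{a=1}^kf_a\big(N(x_{i_a}-E)\big)\rd E\label{term1}\\
&=\frac1N\int_{-R}^Rg\Big(x_{i_1}-\frac\alpha N\Big)\prod_{a=1}^kf_a\big(\alpha+N(x_{i_a}-x_{i_1})\big)\rd\alpha .\label{term2}
\end{align}
Let $L=N^{1/(100k)}$, and let $\wh\Phi$ be the sum of the $\Phi_\bi$ over the tuples with $\max_{a,b}|i_a-i_b|\le L$. By the second bound in \eqref{smallres} with $\delta$ small, $\Phi=\wh\Phi$ w.o.p.\ for any generalized Wigner matrix. It therefore suffices to prove the theorem for $\wh\Phi$.

Every index occurs in at most $CL^{k-1}$ of the remaining tuples. From \eqref{term1} we have $|\Phi_\bi|\le C/N$ and $|\partial_j\Phi_\bi|\le C$, and hence
\be\label{bounds}
|\wh\Phi|\le CL^k,\qquad|\partial_j\wh\Phi(x)|\le CL^k\,{\bf 1}(|x_j|\le2-4\kappa),\qquad L^k=N^{1/100}.
\ee
The next three lemmas are the observations (i)--(iii) of the introduction.

\begin{lemma}[Concentration]\label{conc}
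Let $M$ be a median of $\wh\Phi(W)$. Then for all $\tau>0$,
\[
\P\big(|\wh\Phi(W)-M|\ge\tau\big)\le4\exp\big(-cN\tau^2L^{-2k}\big).
\]
\end{lemma}

\emph{Proof.} The ordered eigenvalues of $W$ have the law $\mu=e^{-\cH(x)}\rd x$ on the convex set $\Sigma=\{x_1<\dots<x_N\}$, where
\[
\cH(x)=\frac{\beta N}4\sum_ix_i^2-\beta\sum_{i<j}\log(x_j-x_i)+{\rm const}.
\]
For $x,y\in\Sigma$ put $r_{ii}=0$ and
\[
r_{ij}=\frac{(x_j-x_i)-(y_j-y_i)}{(x_j-x_i)+(y_j-y_i)}\qquad(i\ne j).
\]
A direct computation gives
\be\label{D}
\begin{split}
D(x,y)&:=\cH(x)+\cH(y)-2\cH\Big(\frac{x+y}2\Big)\\
&=\frac{\beta N}8\sum_i(x_i-y_i)^2-\beta\sum_{i<j}\log(1-r_{ij}^2)\\
&\ge\frac N8\sum_i(x_i-y_i)^2+\sum_{i<j}r_{ij}^2 .
\end{split}
\ee
Let $S,S'\subset\Sigma$ be Borel sets with $D\ge D_*$ on $S\times S'$. Lemma \ref{PL}, applied to ${\bf 1}_Se^{-\cH}$, ${\bf 1}_{S'}e^{-\cH}$ and ${\bf 1}_\Sigma e^{-\cH-D_*/2}$, shows that
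\be\label{two}
\mu(S)\mu(S')\le e^{-D_*}.
\ee

We next show that $D$ controls the variation of $\wh\Phi$. If $|\alpha|\le R$ and $p,q$ have the same sign, then
\[
\big|f_a(\alpha+p)-f_a(\alpha+q)\big|\le C\,\frac{|p-q|}{|p+q|}.
\]
Indeed, the left side vanishes unless $\min(|p|,|q|)\le2R$. In that case $|p+q|\le4R+|p-q|$, while the left side is at most $C\min(1,|p-q|)$. Using this in \eqref{term2}, we get
\[
|\Phi_\bi(x)-\Phi_\bi(y)|\le\frac CN\Big(|x_{i_1}-y_{i_1}|+\sum_a|r_{i_1i_a}|\Big).
\]
We sum over $\bi$ and use the Schwarz inequality and \eqref{D}:
\[
|\wh\Phi(x)-\wh\Phi(y)|\le\frac{CL^{k-1}}N\Big(\sum_i|x_i-y_i|+\sum_{0<j-i\le L}|r_{ij}|\Big)\le CL^k\sqrt{\frac{D(x,y)}N}.
\]
Thus \eqref{two} applies to $S=\{\wh\Phi\ge M+\tau\}$ and $S'=\{\wh\Phi\le M\}$ with $D_*=cN\tau^2L^{-2k}$. As $\mu(S')\ge1/2$, this bounds the upper tail. The lower tail is treated in the same way.
\qed

\begin{lemma}[Translation]\label{shift}
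For deterministic real diagonal matrices $A,A'$ and any Borel set $\cS$ of matrices,
\[
\P\big(A+\sqrt t\,W\in\cS\big)\le\P\big(A'+\sqrt t\,W\in\cS\big)^{1/2}\exp\Big(\frac{\beta N}{4t}\tr(A-A')^2\Big).
\]
\end{lemma}

\emph{Proof.} Let $V=(A-A')/\sqrt t$. The law of $W+V$ has the density $\exp(\frac{\beta N}2\tr VW-\frac{\beta N}4\tr V^2)$ with respect to that of $W$. The second moment of this density is $\exp(\frac{\beta N}2\tr V^2)$. Now apply the Schwarz inequality.
\qed

\begin{lemma}[Distant entries]\label{far}
Let $d^0,d^1\in\R^N$ be deterministic. Suppose that whenever $d^0_j\ne d^1_j$, the segment between $d^0_j$ and $d^1_j$ does not meet $(-2+3\kappa,2-3\kappa)$. Then
\[
\E\big|\wh\Phi(\diag d^0+\sqrt t\,W)-\wh\Phi(\diag d^1+\sqrt t\,W)\big|\le CL^k\,t\sum_j|d^0_j-d^1_j| .
\]
\end{lemma}

\emph{Proof.} For $0\le\theta\le1$ let $d^\theta=(1-\theta)d^0+\theta d^1$. Let $\lambda_l$ and $u_l$ be the eigenvalues and orthonormal eigenvectors of $X_\theta=\diag d^\theta+\sqrt t\,W$. The eigenvalues are Lipschitz in $\theta$. Almost surely they are simple for almost every $\theta$, and then
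\[
\partial_\theta\lambda_l=\sum_j(d^1_j-d^0_j)|u_l(j)|^2 .
\]
The eigenvalue equation reads $(\lambda_l-d^\theta_j)u_l(j)=\sqrt t\,(Wu_l)(j)$. If $d^0_j\ne d^1_j$, it follows that
\[
\sum_{l:\,|\lambda_l|\le2-4\kappa}|u_l(j)|^2\le\frac t{\kappa^2}\sum_l|(Wu_l)(j)|^2=\frac t{\kappa^2}(W^2)_{jj}.
\]
By \eqref{bounds}, therefore, $|\partial_\theta\wh\Phi(X_\theta)|\le CL^kt\sum_j|d^0_j-d^1_j|(W^2)_{jj}$. Integrate over $\theta$ and use $\E(W^2)_{jj}\le2$.
\qed

\emph{Proof of Theorem \ref{gd}.} For $x\in\R^N$ write $X(x)=\sqrt{1-t}\,\diag x+\sqrt t\,W$. Let $x$ be the vector of ordered eigenvalues of $H'$, and let $y$ be that of a copy of $W$ independent of everything else. The law of $W$ is invariant under orthogonal, respectively unitary, conjugation. Hence the eigenvalues of $X(x)$ are distributed as those of $\sqrt{1-t}\,H'+\sqrt t\,W$, and the eigenvalues of $X(y)$ as those of $W$.

Take $I=[-2+\kappa,2-\kappa]$ in Theorem \ref{loc}. By Markov's inequality, the event
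\[
\Omega=\Big\{\sum_j(\Pi x_j-\Pi y_j)^2\le N^{-19/20}\Big\}
\]
satisfies $\P(\Omega^c)\le CN^{-1/25}$. We pass from $y$ to $x$ through the vector
\[
\wh x_j=\begin{cases}x_j&\text{if }x_j\in I\text{ and }y_j\in I,\\ y_j&\text{otherwise.}\end{cases}
\]

\emph{From $y$ to $\wh x$.} Let $\cS$ be the set of matrices with $|\wh\Phi-M|\ge N^{-1/200}$. By Lemma \ref{conc},
\[
\P(X(y)\in\cS)\le4\exp(-cN^{97/100}).
\]
On $\Omega$ we have $\frac Nt\sum_j(\wh x_j-y_j)^2\le N^{95/100}$. We apply Lemma \ref{shift} conditionally on $x$ and $y$, and then Jensen's inequality:
\[
\P\big(\Omega\cap\{X(\wh x)\in\cS\}\big)\le\exp(N^{95/100})\,\P(X(y)\in\cS)^{1/2}\le\exp(-N^{95/100}).
\]
In view of \eqref{bounds}, this gives
\be\label{first}
\E\,{\bf 1}_\Omega\big|\wh\Phi(X(\wh x))-M\big|\le CN^{-1/200}.
\ee

\emph{From $\wh x$ to $x$.} Suppose that $\Omega$ holds and $\wh x_j\ne x_j$. Then $\wh x_j=y_j$, and one of $x_j,y_j$ lies outside $I$, say to its right. Since $|\Pi x_j-\Pi y_j|\le\kappa$, both are at least $2-2\kappa$. After multiplication by $\sqrt{1-t}$, both are still at least $2-3\kappa$. So Lemma \ref{far} applies conditionally on $x$ and $y$, and by \eqref{locres},
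\be\label{second}
\E\,{\bf 1}_\Omega\big|\wh\Phi(X(x))-\wh\Phi(X(\wh x))\big|\le CL^k\,t\,N^{7/8}=CN^{-3/200}.
\ee

The event $\Omega^c$ contributes at most $CL^kN^{-1/25}=CN^{-3/100}$. Adding \eqref{first} and \eqref{second}, we obtain $\E|\wh\Phi(X(x))-M|\le CN^{-1/200}$. By Lemma \ref{conc}, the same bound holds for $\E|\wh\Phi(W)-M|$. This proves the theorem.
\qed

\section{Proof of the comparison theorem}\label{sec:comp}

\emph{Proof of Theorem \ref{comp}.} We first bound the derivatives of $\Phi$ with respect to one matrix entry. Let $\chi$ be a smooth cutoff function, supported in $[-1,1]$ and equal to $1$ near $0$. For $f\in\{f_1,\dots,f_k\}$ put
\[
\tilde f(x+iy)=\chi(y)\sum_{l=0}^6f^{(l)}(x)\frac{(iy)^l}{l!}.
\]
This function has compact support, and $|\partial_{\bar w}\tilde f(w)|\le C|\im w|^6$. The Cauchy--Pompeiu (or Helffer--Sj\"ostrand) formula gives
\be\label{HS}
\sum_if\big(N(\lambda_i-E)\big)=\frac1\pi\int_\C\partial_{\bar w}\tilde f(w)\,m_N\Big(E+\frac wN\Big)\rd^2w .
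\ee
Fix $i\le j$, and let $\partial^r$ stand for any derivative of order $r$ in the real and imaginary parts of the $(i,j)$ entry. Then $\partial^rm_N$ is a sum of a bounded number of terms $\pm\frac1N\tr GV_1G\cdots V_rG$. Each $V_l$ has at most two nonzero entries, of modulus one. Hence $|\partial^rm_N|\le C\Gamma^{r+1}$.

Suppose that $\Gamma(E+w/N)\le A/|\im w|$ for all $E\in\supp g$ and $w\in\supp\tilde f_a\setminus\R$, $1\le a\le k$, with some number $A\ge1$. Then \eqref{HS} and the product rule show that
\be\label{der}
|\partial^r\Phi|\le CA^{6k},\qquad0\le r\le5 .
\ee
The choice $A=N$ is always allowed. On the event of Corollary \ref{small} we may take $A=4\varphi^8$.

Now take $H$ and $X$ independent, and replace the entries of $H$ by those of $X$, one pair $(i,j),(j,i)$ at a time. All intermediate matrices are generalized Wigner matrices, with uniform constants. Consider one replacement, and let $F(\zeta)$ be the value of $\Phi$ when the $(i,j)$ entry equals $\zeta$. The random function $F$ is independent of $h_{ij}$ and $X_{ij}$. We have $|h_{ij}|,|X_{ij}|\le N^{-1/3}$ w.o.p. By Corollary \ref{small} and \eqref{der},
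\[
\max_{r\le5}\ \sup_{|\zeta|\le N^{-1/3}}|\partial^rF(\zeta)|\le C\varphi^{48k}\qquad\text{w.o.p.},
\]
and these derivatives are bounded by $CN^{6k}$ for all $\zeta$, deterministically.

Expand $F(h_{ij})$ and $F(X_{ij})$ around $0$ up to order four, and take expectations. The terms of order at most two agree. By \eqref{match}, the terms of order three and four differ by $O(\varphi^{48k}N^{-12/5})$. The remainders are $O(\varphi^{48k}N^{-5/2})$. There are at most $N^2$ replacements, so
\[
|\E\,\Phi(H)-\E\,\Phi(X)|\le C\varphi^{48k}N^{-2/5}.
\]
Choosing $\delta$ small completes the proof.
\qed

\appendix
\section{Classical facts}\label{sec:app}

\begin{lemma}[{Quadratic forms, \cite[Lemma B.26]{BS}}]\label{quad}
Let $\xi=(\xi_1,\dots,\xi_n)$ have independent complex entries with mean zero and variance one. Let $p\ge2$ and suppose that $\E|\xi_i|^{2p}\le\nu$ for all $i$. Then, for every deterministic $n\times n$ matrix $A$,
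\[
\E|\xi^*A\xi-\tr A|^p\le C(p,\nu)\,(\tr AA^*)^{p/2}.
\]
\end{lemma}

\begin{lemma}[Pr\'ekopa--Leindler, see \cite{Ga}]\label{PL}
Let $F_0,F_1,F$ be nonnegative integrable functions on $\R^N$ such that $F(\frac{x+y}2)^2\ge F_0(x)F_1(y)$ for all $x,y$. Then $(\int F)^2\ge\int F_0\int F_1$.
\end{lemma}

\begin{lemma}[Gaussian ensembles]\label{gauss}
Fix $k$, $R$ and a compact set $I\subset(-2,2)$. Let $\mathcal N$ be the number of eigenvalues of $W$ in $[E-R/N,E+R/N]$. Then $\E\,\mathcal N^k\le C$, uniformly in $N$ and $E\in I$.
\end{lemma}

The last lemma expresses the boundedness of the GOE and GUE correlation functions in the bulk. For the GUE, the eigenvalues form a determinantal process whose kernel is positive semidefinite and satisfies $K_N(x,x)\le CN$ in the bulk \cite{M}. Hadamard's inequality then bounds the factorial moments of $\mathcal N$. For the GOE, superimpose independent ensembles of $N$ and $N+1$ points with the weight $e^{-Nx^2/4}$. By \cite{FR}, the points of even rank are distributed as the GUE eigenvalues. In this coupling $\mathcal N_{GOE}\le2\mathcal N_{GUE}+1$.

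\begin{thebibliography}{99}

\bibitem{As} Assiotis, T.: Uniqueness for DLR equations of ${\rm Sine}_\beta$. Preprint arXiv:2609.06832.

\bibitem{BS} Bai, Z., Silverstein, J.W.: \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.

\bibitem{BKY} Bauerschmidt, R., Knowles, A., Yau, H.-T.: Local semicircle law for random regular graphs. \emph{Comm. Pure Appl. Math.} {\bf 70} (2017), 1898--1960.

\bibitem{BL} Bobkov, S.G., Ledoux, M.: From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} {\bf 10} (2000), 1028--1052.

\bibitem{BEYY} Bourgade, P., Erd\H os, L., Yau, H.-T., Yin, J.: Fixed energy universality for generalized Wigner matrices. \emph{Comm. Pure Appl. Math.} {\bf 69} (2016), 1815--1881.

\bibitem{BH} Bourgade, P., Huang, J.: Loop equations characterize random matrix statistics. Preprint arXiv:2607.07617.

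\bibitem{BY} Bourgade, P., Yau, H.-T.: The eigenvector moment flow and local quantum unique ergodicity. \emph{Comm. Math. Phys.} {\bf 350} (2017), 231--278.

\bibitem{DK} Davis, C., Kahan, W.M.: The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} {\bf 7} (1970), 1--46.

\bibitem{EKYY} Erd\H os, L., Knowles, A., Yau, H.-T., Yin, J.: The local semicircle law for a general class of random matrices. \emph{Electron. J. Probab.} {\bf 18} (2013), no. 59.

\bibitem{EPRSY} Erd\H os, L., P\'ech\'e, S., Ram\'irez, J., Schlein, B., Yau, H.-T.: Bulk universality for Wigner matrices. \emph{Comm. Pure Appl. Math.} {\bf 63} (2010), 895--925.

\bibitem{ESY} Erd\H os, L., Schlein, B., Yau, H.-T.: Universality of random matrices and local relaxation flow. \emph{Invent. Math.} {\bf 185} (2011), 75--119.

\bibitem{ESYY} Erd\H os, L., Schlein, B., Yau, H.-T., Yin, J.: The local relaxation flow approach to universality of the local statistics for random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48} (2012), 1--46.

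\bibitem{EY} Erd\H os, L., Yau, H.-T.: \emph{A Dynamical Approach to Random Matrix Theory}. Courant Lecture Notes {\bf 28}, American Mathematical Society, 2017.

\bibitem{EYY} Erd\H os, L., Yau, H.-T., Yin, J.: Bulk universality for generalized Wigner matrices. \emph{Probab. Theory Related Fields} {\bf 154} (2012), 341--407. arXiv:1001.3453.

\bibitem{EYY2} Erd\H os, L., Yau, H.-T., Yin, J.: Universality for generalized Wigner matrices with Bernoulli distribution. \emph{J. Comb.} {\bf 2} (2011), 15--81.

\bibitem{EYY3} Erd\H os, L., Yau, H.-T., Yin, J.: Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} {\bf 229} (2012), 1435--1515.

\bibitem{FR} Forrester, P.J., Rains, E.M.: Interrelationships between orthogonal, unitary and symplectic matrix ensembles. In: \emph{Random Matrix Models and Their Applications}, MSRI Publ. {\bf 40} (2001), 171--207.

\bibitem{Ga} Gardner, R.J.: The Brunn--Minkowski inequality. \emph{Bull. Amer. Math. Soc.} {\bf 39} (2002), 355--405.

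\bibitem{GHW} Guionnet, A., Huang, J., Wang, X.: Bulk universality for polynomials of Wigner matrices. Preprint arXiv:2612.10014.

\bibitem{J} Johansson, K.: Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices. \emph{Comm. Math. Phys.} {\bf 215} (2001), 683--705.

\bibitem{Jo} Johnston, S.G.G.: Log-concavity and concentration bounds for $\beta$-ensemble gaps. Preprint arXiv:2601.04869.

\bibitem{LSY} Landon, B., Sosoe, P., Yau, H.-T.: Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.} {\bf 346} (2019), 1137--1332.

\bibitem{Ma} Maurey, B.: Some deviation inequalities. \emph{Geom. Funct. Anal.} {\bf 1} (1991), 188--197.

\bibitem{M} Mehta, M.L.: \emph{Random Matrices}, 3rd ed. Elsevier/Academic Press, 2004.

\bibitem{TV} Tao, T., Vu, V.: Random matrices: universality of local eigenvalue statistics. \emph{Acta Math.} {\bf 206} (2011), 127--204.

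\end{thebibliography}
\end{document}
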